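# On the jet schemes of the unipotent variety

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Throughout, $\mathbf k$ is an algebraically closed field and $p\ge0$ is its characteristic. We fix a semisimple, simply connected group $G$ over $\mathbf k$, of rank $r$ and dimension $2N+r$, with Weyl group $W$. Let $\chi:G\to\mathbf A^r$ be the map given by the characters of the fundamental representations. Its fibre over $a_0=\chi(1)$ is the unipotent variety $\mathcal U$. For $u\in\mathcal U$ let $b(u)$ be the dimension of the Springer fibre of $u$, the variety of Borel subgroups containing $u$.

For a $\mathbf k$-scheme $X$ of finite type, $J_mX$ is the scheme of $m$-jets. Its $\mathbf k$-points are the $\mathbf k[t]/(t^{m+1})$-points of $X$. We write $x\mapsto\bar x$ for the projection $J_mX\to X$ and $J_m(X,y)$ for its fibre over $y$. A morphism $f$ induces a morphism $f_m$ on $m$-jets.

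When $p=0$, the variety $\mathcal U$ is isomorphic to the nilpotent cone $\mathcal N$ of the Lie algebra. Eisenbud and Frenkel [EF] showed that every $J_m\mathcal N$ is then a reduced, irreducible complete intersection, and they deduced a jet version of Kostant's freeness theorem. Their argument uses Mustață's theorem [M], which rests on resolution of singularities.

For $p\nmid|W|$, Bouthier, Kazhdan and Varshavsky [BKV] proved flatness for the jets of the Chevalley map of the Lie algebra, and also for its restriction to an Iwahori subalgebra. A Witt vector version is in [NV]. Aizenbud, Gourevitch, Kazhdan and Sayag [AGKS] record that the theorem of Eisenbud and Frenkel is not known in general positive characteristic. For $\mathfrak{gl}_n$ and any $p>0$ they prove that $\dim J_m\mathcal N-m\dim\mathcal N$ is bounded above.

**0.2.** We prove the following statements, with no restriction on $p$.

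(A) We have $\dim J_m(\mathcal U,u)\le 2Nm+b(u)$, with equality for all large $m$ (Theorem 3.1).

(B) Every $\chi_m$ is faithfully flat, and its fibres are reduced, irreducible complete intersections (Theorem 4.1(a)).

(C) The unipotent variety of any connected reductive group has reduced, irreducible jet schemes (Theorem 4.1(b)).

It follows that the theorem of Eisenbud and Frenkel holds for $\mathfrak{gl}_n$ in every characteristic, and that the jet schemes of $\mathcal N$ are reduced and irreducible in every good characteristic (Corollary 5.1). It also follows that the abstract variety $\mathcal U$ determines its partition into conjugacy classes (Corollary 5.3). The group case includes the bad primes. The nilpotent cone of the Lie algebra in bad characteristic is not treated.

**0.3.** The main step is to determine the image under $\chi$ of a congruence subgroup of $G(\mathbf k[[t]])$. We show that it is Zariski closed and compute its codimension (Proposition 2.4). The argument is the same for all types and all $p$.

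Counting dimensions along Iwahori orbits goes back to Kazhdan and Lusztig [KL], and unions of conjugates of congruence subgroups are familiar from Moy and Prasad [MP]. The coweights in 2.3 are modelled on those of Steinberg [St3]. The passage from a dimension bound to irreducibility is as in [M, §1]. For $p\nmid|W|$, the inequality in (A) corresponds to the Iwahori flatness of [BKV]. For $p=0$ it is a statement about minimal log discrepancies, covered by [EM].

Frobenius splitting gives other information on these singularities; see [KLT] for $\mathcal N$ in good characteristic, [T] for the fibres of $\chi$, and [JPS] for the $F$-regularity of the variety of nilpotent matrices. Those results may give other proofs of parts of (B) and (C), notably in type $A$. They are not used here.

## 1. Preliminaries

**1.1.** We use the following facts. For (a)–(c) see [St1, 1.4, 1.5, 6.11, 8.1] and [St2, 8.1]. For (d) see [L] and [Sp, II.10.15].

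(a) The scheme-theoretic fibres of $\chi$ are reduced and irreducible of dimension $2N$. Two elements lie in the same fibre exactly when their semisimple parts are conjugate. The regular elements of a fibre form one open dense class, and $\chi$ is smooth at them.

(b) There is a morphism $\sigma:\mathbf A^r\to G$ with $\chi\sigma=\mathrm{id}$.

(c) The centralizer of a semisimple element is connected and reductive. There is a polynomial $D\ne0$ on $\mathbf A^r$ such that $x$ is regular semisimple if and only if $D(\chi(x))\neq0$. The centralizer of such an $x$ is a torus.

(d) There are finitely many unipotent classes, and the class of $u\in\mathcal U$ has dimension $2N-2b(u)$. This holds in any connected reductive group, with $N$ the number of positive roots.

Fix a Borel subgroup $B=TU$, with maximal torus $T$ and unipotent radical $U$. For $v\in W$ choose a representative $\dot v$ and put $U_v=U\cap\dot vU\dot v^{-1}$. Let $C$ be the class of $u\in\mathcal U$. Then:

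(e) $\dim(C\cap U)=N-b(u)$, and $C\cap U_v$ is dense in $U_v$ for some $v\in W$.

The first assertion follows from (d) by counting the pairs $(u',B')$ with $u'\in C\cap B'$. For the second, consider the triples $(u',B',B'')$ with $u'\in\mathcal U\cap B'\cap B''$. Those with $B',B''$ in relative position $v$ form an irreducible variety of dimension $2N$, which is a bundle with fibre $U_v$. By (d), those with $u'\in C$ also form a variety of dimension $2N$. Hence they are dense in one of these bundles.

**1.2.** The multiplicative monoid $\mathbf k$ acts on $J_mX$ by $t\mapsto ct$. The element $c=0$ sends $x$ to the constant jet $\bar x$. We need three general remarks.

(a) If $X\to X'$ is smooth of relative dimension $e$, then $J_mX\to X\times_{X'}J_mX'$ is smooth and surjective, with fibres $\mathbf A^{me}$.

(b) Let $f:X\to X'$ be any morphism and let $y\in X$. Every fibre of $J_m(X,y)\to J_m(X',f(y))$ has dimension at most $\dim J_m(f^{-1}(f(y)),y)$.

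Indeed, the local dimension of the fibres is upper semicontinuous and constant on $\mathbf k^*$-orbits. Every such orbit has the constant jet $y$ in its closure. The fibre through that jet is $J_m(f^{-1}(f(y)),y)$.

(c) Let $Y$ be a closed subscheme of a smooth variety of dimension $c+e$, defined locally by $c$ equations. Suppose that $Y$ has a smooth, irreducible open subscheme of dimension $e$ whose complement has dimension $<e$. Then $Y$ is a reduced, irreducible local complete intersection.

Indeed, all components of $Y$ have dimension at least $e$, so $Y$ is irreducible of dimension $e$. It is then Cohen–Macaulay and generically reduced, hence reduced.

**1.3.** Our results can be checked after enlarging $\mathbf k$, so we assume that $\mathbf k$ is uncountable. Put $\mathcal O=\mathbf k[[t]]$, $F=\mathbf k((t))$ and $K=G(\mathcal O)$. Let $K_n$ be the kernel of $K\to G(\mathcal O/t^n)$.

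Let $X$ be a smooth affine variety. For $Y\subset X(\mathcal O)$ we write $Y_M$ for the image of $Y$ in $J_MX$. We call $Y$ a *cylinder of level $M$* if $Y_M$ is constructible and $Y$ is its full inverse image. Closures, irreducible components and codimensions of cylinders are defined by means of $Y_M$. By 1.2(a) they do not change when $M$ is increased.

An element of $K$ is called regular semisimple if it is so as an element of $G(\bar F)$.

**Lemma 1.4.** *(a) Let $Y\subset K$ be an irreducible closed cylinder and let $E_1,E_2,\dots$ be closed cylinders in $K$. If $\bigcup_iE_i$ contains all regular semisimple elements of $Y$, then some $E_i$ contains $Y$.*

*(b) Let $x,y\in G(F)$ satisfy $\chi(x)=\chi(y)$, with $x$ regular semisimple. Then $x$ and $y$ are conjugate under $G(F)$.*

We begin with (a). The set $Y$ contains a coset of some $K_M$, so it is Zariski dense in $G_F$. Hence for some $j$ the closed cylinder
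$$E_0=\{x\in K;\ D(\chi(x))\in t^j\mathcal O\}$$
does not contain $Y$. By 1.1(c) we have $Y\subset\bigcup_{i\ge0}E_i$.

The algebra $A=\varinjlim\mathbf k[Y_M]$ is a domain of countable dimension, and $Y$ is its set of $\mathbf k$-points. Suppose that no $E_i$ contains $Y$. For each $i\ge0$ choose $0\ne f_i\in A$ vanishing on $Y\cap E_i$. The algebra $A[f_0^{-1},f_1^{-1},\dots]$ is nonzero and of countable dimension. Since $\mathbf k$ is uncountable and algebraically closed, it has a $\mathbf k$-point. This is a point of $Y$ lying in no $E_i$, a contradiction.

Now consider (b). By 1.1(a),(c), the scheme of elements conjugating $x$ to $y$ is a torsor under the centralizer of $x$, which is an $F$-torus. The field $F$ is $C_1$ by Lang's theorem, so every $F$-torus has trivial $H^1$ [Se, X, §7]. Thus the torsor has an $F$-point. ∎

## 2. Conjugates of a congruence subgroup

**2.1.** In this section we fix an integer $n\ge2$ and put
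$$\delta=(n-1)r+nN.$$
Let $R$, $R^+$, $\Pi$ be the sets of roots, positive roots and simple roots. Let $\Theta$ be the set of highest roots of the simple factors of $G$. Put $\epsilon_\alpha=0$ for $\alpha>0$ and $\epsilon_\alpha=1$ for $\alpha<0$. Let $I$ and $I^+$ be the inverse images in $K$ of $B$ and $U$. Put $T_0=T(\mathcal O)$, and $T_j=T_0\cap K_j$ for $j\geq1$.

Choose root homomorphisms $x_\alpha$ and an ordering of $R$. An $F$-point of the big cell has a unique expression
$$\prod_{\alpha<0}x_\alpha(c_\alpha)\cdot\tau\cdot\prod_{\alpha>0}x_\alpha(c_\alpha),\qquad \tau\in T(F),\ c_\alpha\in F.$$
Given integers $f_\alpha$, let $[T_j;f_\alpha]$ be the set of these products with $\tau\in T_j$ and $c_\alpha\in t^{f_\alpha}\mathcal O$. Then
$$I=[T_0;\epsilon_\alpha],\qquad I^+=[T_1;\epsilon_\alpha],\qquad K_n=[T_n;n].$$
A product with $\tau\in T_0$ lies in $K$ only if all $c_\alpha$ lie in $\mathcal O$. Indeed, the regular function on $G$ whose nonvanishing defines the big cell takes a unit value on such a product.

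Let $\lambda$ be a coweight, that is, a cocharacter of the adjoint torus. Conjugation by $\lambda(t)$ is an automorphism $x\mapsto{}^\lambda x$ of $G(F)$. It preserves $\chi$, fixes $\tau$, and multiplies $c_\alpha$ by $t^{\langle\alpha,\lambda\rangle}$. By the affine Bruhat decomposition [BT], $G(F)$ is the union of the sets $I\mu(t)K$ with $\mu$ in the coroot lattice.

Put $s_\alpha=\langle\alpha,\lambda\rangle-\epsilon_\alpha$, so that $s_\alpha+s_{-\alpha}=-1$. Comparing coordinates, we get
$$H_\lambda:=I^+\cap{}^\lambda K_n=[T_n;\ \epsilon_\alpha+\max(0,n+s_\alpha)],$$
$$P_\lambda:=I\cap{}^\lambda K=[T_0;\ \epsilon_\alpha+\max(0,s_\alpha)].$$
The group $P_\lambda$ normalizes $H_\lambda$. We set
$$\Sigma_\lambda=\bigcup_{i\in I}iH_\lambda i^{-1}\subset I^+.$$

**Lemma 2.2.** *Let $y=\prod_{\beta\in\Pi}x_\beta(t^n)\prod_{\theta\in\Theta}x_{-\theta}(t^{n+1})\in K_n$. If $g\in G(F)$ and $g^{-1}yg\in K_n$, then $g\in K$.*

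Let $\mathfrak g=\operatorname{Lie}G$. Since $n\ge2$, there is a $K$-equivariant isomorphism $K_n/K_{n+2}\cong\mathfrak g\otimes\mathcal O/t^2$. Under it, the $\mathfrak g_\alpha$-component of an element is $t^{-n}c_\alpha$ modulo $t^2$.

Consider the elements of $K_n$ whose image $X_0+tX_1$ has the following properties:

- $X_0$ lies in $\operatorname{Lie}U$ and has a nonzero component in each $\mathfrak g_\beta$, $\beta\in\Pi$;
- $X_1$ has a nonzero component in each $\mathfrak g_{-\theta}$, $\theta\in\Theta$.

This set contains $y$. It is stable under conjugation by $B(\mathbf k)$, which multiplies the components in question by nonzero scalars. An element of $K_1$ fixes $X_0$ and changes $X_1$ by an element of $[\mathfrak g,\operatorname{Lie}U]$. Such an element has no component in $\mathfrak g_{-\theta}$. Hence the set is stable under $I=B(\mathbf k)K_1$.

Write $g=i\mu(t)\kappa$ with $i\in I$, $\kappa\in K$ and $\mu$ in the coroot lattice. By the above, the coordinates $c_\beta$ of $i^{-1}yi$ have valuation $n$, and its coordinates $c_{-\theta}$ have valuation $n+1$. By hypothesis,
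$$i^{-1}yi\in{}^\mu K_n=[T_n;\ n+\langle\alpha,\mu\rangle].$$
Therefore $-\mu$ is dominant and $\langle\theta,-\mu\rangle\le1$ for all $\theta\in\Theta$. On each simple factor, $-\mu$ is thus zero or minuscule. A minuscule coweight is not in the coroot lattice. So $\mu=0$ and $g\in K$. ∎

**Lemma 2.3.** *(a) For every coweight $\lambda$, the set $\Sigma_\lambda$ is an irreducible cylinder of codimension at least $\delta$ in $I^+$.*

*(b) For $v\in W$ define $\lambda_v$ by $\langle v\beta,\lambda_v\rangle=\epsilon_{v\beta}-n$ for all $\beta\in\Pi$. Then $\Sigma_{\lambda_v}$ has codimension exactly $\delta$ in $I^+$. The group $H_{\lambda_v}$ contains $U_v$, and its image in $G$ is $U_v$.*

Choose $M$ with $K_{M+1}\subset H_\lambda$. Then $\Sigma_\lambda$ is the inverse image in $K$ of the image of the conjugation map
$$\pi:\ I_M\times^{(P_\lambda)_M}(H_\lambda)_M\longrightarrow I^+_M .$$
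The source of $\pi$ is irreducible. By 2.1, the dimension of the target exceeds that of the source by
$$(n-1)r+\sum_{\alpha\in R}\bigl(\max(0,n+s_\alpha)-\max(0,s_\alpha)\bigr).$$
Exactly $N$ roots have $s_\alpha\ge0$, and each of them contributes $n$ to the sum. The excess is therefore
$$\delta+\sum_{\alpha:\ s_\alpha<0}\max(0,n+s_\alpha).\tag{$*$}$$
This gives (a).

For (b) take $\lambda=\lambda_v$. We claim that $s_\gamma\le-n$ for all $\gamma\in vR^+$. Write $\gamma$ as a sum of roots $v\beta$ with $\beta\in\Pi$. Each summand contributes at most $1-n<0$ to $\langle\gamma,\lambda\rangle$. If $\gamma>0$, some summand is positive and contributes $-n$. If $\gamma<0$, then $s_\gamma=\langle\gamma,\lambda\rangle-1\le-n$. The claim follows.

Consequently $s_\gamma\ge n-1$ for $\gamma\in-vR^+$, and $(*)$ equals $\delta$. The exponent $\epsilon_\alpha+\max(0,n+s_\alpha)$ vanishes precisely for $\alpha\in R^+\cap vR^+$. This gives the assertions about $U_v$.

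It remains to see that $\pi$ is generically finite. For this it suffices to find a fibre consisting of one point. With $y$ as in 2.2, put $x={}^\lambda(\dot vy\dot v^{-1})\in{}^\lambda K_n$. This is a product of root elements. The factor for $v\beta$ has parameter of valuation $\epsilon_{v\beta}$. The factor for $-v\theta$ has parameter of valuation at least $2n$. Hence $x\in I^+$, and so $x\in H_\lambda$.

Suppose that $i\in I$ and $i^{-1}xi\in H_\lambda$. Apply 2.2 to $g=\dot v^{-1}({}^{-\lambda}i)\dot v$. We obtain ${}^{-\lambda}i\in K$, that is, $i\in P_\lambda$. Thus the fibre of $\pi$ over the image of $x$ is a single point. ∎

**Proposition 2.4.** *Put $\mathcal A=a_0+t\mathcal O^r$, $Z=\chi(K_n)$ and $E=I^+\cap\chi^{-1}(Z)$.*

*(a) $Z$ is an irreducible closed cylinder in $\mathcal O^r$, contained in $a_0+t^n\mathcal O^r$.*

*(b) $E$ is a closed cylinder of codimension $\delta$ in $I^+$.*

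*(c) $Z$ has codimension $\delta$ in $\mathcal A$.*

We start with (a). Choose a closed embedding $G\subset SL(V)$ and put $L_0=V\otimes\mathcal O$. For $j\ge0$ let $\mathcal G_j$ be the set of lattices $L\in G(F)L_0$ with $t^jL_0\subset L\subset t^{-j}L_0$. By the projectivity of the affine Grassmannian [Z, §1.2], $\mathcal G_j$ is a closed subvariety of a Grassmannian of $t^{-j}L_0/t^jL_0$. Put
$$Q_j=\{x\in K;\ (x-1)L\subset t^nL\text{ for some }L\in\mathcal G_j\}.$$
The condition on the pair $(x,L)$ is closed, and it involves $x$ only modulo $t^{n+2j}$. Since $\mathcal G_j$ is complete, $Q_j$ is a closed cylinder. The union of the $Q_j$ is the set of elements of $K$ that are $G(F)$-conjugate to an element of $K_n$.

If $x\in K_n$ is regular semisimple, then $\sigma\chi(x)\in K$ is $G(F)$-conjugate to $x$ by 1.4(b). So $\sigma\chi(x)$ lies in some $Q_j$. Apply 1.4(a) to $Y=K_n$ and the closed cylinders $(\sigma\chi)^{-1}(Q_j)$. We find a single $j$ with $\sigma(Z)\subset Q_j$.

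Conversely, if $a\in\mathcal O^r$ and $\sigma(a)\in Q_j$, then $a=\chi(\sigma(a))\in Z$. Hence $Z=\sigma^{-1}(Q_j)$ is a closed cylinder. It is irreducible because $Z_M=\chi_M((K_n)_M)$ for all $M$. The inclusion in (a) is clear.

We turn to (b). By (a), $E$ is a closed cylinder. Let $x\in E$ be regular semisimple. By 1.4(b) we have $x\in gK_ng^{-1}$ for some $g\in G(F)$. If $g\in I\mu(t)K$, this gives $x\in\Sigma_\mu$. By 1.4(a), each irreducible component of $E$ therefore lies in the closure of some $\Sigma_\mu$. So $E$ has codimension at least $\delta$, by 2.3(a). Equality holds by 2.3(b), since $E$ contains every $\Sigma_\lambda$.

Finally we consider (c). Let $I'$ be the open cylinder in $I^+$ of elements whose reduction is regular unipotent. By 1.1(a) and 1.2(a), the map $I'_M\to\mathcal A_M$ is smooth and surjective for every $M$. Hence the codimension of $Z$ in $\mathcal A$ equals that of $E\cap I'$ in $I^+$. The irreducible cylinder $\Sigma_{\lambda_1}\subset E$ contains $U_1=U$, so it meets $I'$. By (b) and 2.3(b), the codimension of $E\cap I'$ is $\delta$. ∎

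## 3. Jets at a unipotent element

**Theorem 3.1.** *Let $u\in\mathcal U$.*

*(a) For every $m\ge0$ we have $\dim J_m(\mathcal U,u)\le2Nm+b(u)$.*

*(b) Equality holds for all sufficiently large $m$.*

The proof is given in 3.2 and 3.3. Let $C$ be the class of $u$. Note that
$$\dim I^+_m=N+m(2N+r),\qquad\dim\mathcal A_m=mr.$$
By 1.1(e), the set of $x\in J_m\mathcal U$ with $\bar x\in C\cap U$ has dimension
$$d_m:=N-b(u)+\dim J_m(\mathcal U,u).$$
We must show that $d_m\le N+2Nm$, with equality for large $m$.

**3.2.** For the inequality we may assume $m\ge1$. We use §2 with $n=m+1$. Put
$$\mathcal A'=a_0+t^{m+1}\mathcal O^r,\qquad Y=I^+\cap\chi^{-1}(\mathcal A').$$
Then $Y$ is a closed cylinder of level $m$. Since $\mathcal U=\chi^{-1}(a_0)$ as a scheme,
$$Y_m=\{x\in J_m\mathcal U;\ \bar x\in U\}.$$

Let $Y'$ be an irreducible component of $Y$. It is closed and stable under $t\mapsto ct$ for $c\in\mathbf k^*$. Hence it contains a constant element of $U$. The image of that element under $\chi$ is $a_0$, which lies in $Z$. Thus $Y'$ meets $\chi^{-1}(Z)$.

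Take $M\ge m$ at least equal to a level of $Z$, and consider $\chi_M:Y'_M\to\mathcal A'_M$. The target is an affine space. By 2.4(a),(c), $Z_M$ is an irreducible closed subset of it, of codimension $\delta-mr$. The inverse image of $Z_M$ in $Y'_M$ is nonempty. As the target is smooth, this inverse image has dimension at least $\dim Y'_M-(\delta-mr)$.

On the other hand, the inverse image lies in $E_M$, which has dimension $\dim I^+_M-\delta$ by 2.4(b). It follows that $Y'$ has codimension at least $mr$ in $I^+$. Therefore
$$d_m\le\dim Y_m\le\dim I_m^+-mr=N+2Nm.$$
This establishes 3.1(a).

**3.3.** For the reverse inequality we use §2 with $n=2$. By 1.1(e), choose $v$ such that $C\cap U_v$ is dense in $U_v$. After conjugating $u$ we may assume that $u\in U_v$. Let $m$ be at least equal to a level of $Z$ and to a level of $\Sigma_{\lambda_v}$.

Let $S$ be the closure of $(\Sigma_{\lambda_v})_m$ in $J_mG$. By 2.3(b):

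- $S$ is irreducible of dimension $N+m(2N+r)-\delta$;
- $S$ contains the constant jet $u$;
- $\bar x\in\overline C\cap U$ for all $x\in S$.

By 2.4, $\chi_m$ maps $S$ into $Z_m$, which has dimension $mr-\delta$. The fibre of $S\to Z_m$ through $u$ therefore has local dimension at least $N+2Nm$ at $u$. This fibre lies in $J_m\mathcal U$. Since $C$ is open in $\overline C$, a neighbourhood of $u$ in the fibre lies over $C\cap U$. Hence $d_m\ge N+2Nm$, and 3.1(b) follows. ∎

## 4. Irreducibility

**Theorem 4.1.** *Let $m\ge0$.*

*(a) The morphism $\chi_m:J_mG\to J_m\mathbf A^r$ is faithfully flat. Each of its fibres is a reduced, irreducible complete intersection of dimension $2N(m+1)$ in $J_mG$.*

*(b) Let $H$ be any connected reductive group over $\mathbf k$ and let $\mathcal U_H$ be its variety of unipotent elements. Then $J_m\mathcal U_H$ is a reduced, irreducible local complete intersection of dimension $(m+1)\dim\mathcal U_H$.*

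We deal with (b) in 4.2 and with (a) in 4.3.

**4.2.** Let $N_H$ be the number of positive roots of $H$. For $u\in\mathcal U_H$ let $b_H(u)$ be the dimension of its Springer fibre in $H$. We first show:

(i) $\mathcal U_H$ is a local complete intersection;

(ii) $\dim J_m(\mathcal U_H,u)\le2N_Hm+b_H(u)$ for all $u\in\mathcal U_H$.

Choose a central extension $1\to S\to\tilde H\to H\to1$ in which $S$ is a torus and $\tilde H$ is connected reductive with simply connected derived group. In this subsection we take $G$ to be that derived group, so $N=N_H$.

Put $A=\tilde H/G$. The fundamental representations of $G$ extend to $\tilde H$. Their characters, together with the projection to $A$, give a morphism
$$\tilde\chi:\tilde H\to\mathbf A^r\times A.$$
It is equivariant for translation by $S$, which acts on the target through characters on $\mathbf A^r$ and by translation on $A$. Its fibre through $1$ is the scheme $\mathcal U$. It is smooth at the regular unipotent elements, by 1.1(a) and the smoothness of $\tilde H\to A$.

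Since $S\to A$ is finite, the orbit $O=S\cdot\tilde\chi(1)$ is a smooth closed subvariety of dimension $\dim S$. The scheme $\tilde{\mathcal U}=\tilde\chi^{-1}(O)$ has underlying set $S\,\mathcal U$, which is irreducible of dimension $\dim S+2N$. Its codimension in $\tilde H$ thus equals the codimension of $O$. So $\tilde{\mathcal U}$ is a local complete intersection. It is generically smooth, hence reduced.

It follows that $\tilde{\mathcal U}$ is the scheme-theoretic inverse image of $\mathcal U_H$ under the smooth surjection $\tilde H\to H$. This gives (i).

Let $\tilde u\in\mathcal U$ lift $u$. Apply 1.2(a) to $\tilde{\mathcal U}\to\mathcal U_H$ and 1.2(b) to $\tilde{\mathcal U}\to O$. We obtain
$$m\dim S+\dim J_m(\mathcal U_H,u)=\dim J_m(\tilde{\mathcal U},\tilde u)\le m\dim S+\dim J_m(\mathcal U,\tilde u).$$
As $b(\tilde u)=b_H(u)$, statement (ii) follows from 3.1(a).

By (ii) and 1.1(d), the jets of $\mathcal U_H$ lying over the class of $u$ form a set of dimension at most $2N_H(m+1)-b_H(u)$. There are finitely many classes, and $b_H(u)>0$ except on the open class. The jets over the open class form a smooth, irreducible variety of dimension $2N_H(m+1)$.

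By (i), $J_m\mathcal U_H$ is defined locally in $J_mH$ by $(m+1)\operatorname{rank}H$ equations. Now 1.2(c) yields 4.1(b).

**4.3.** Let $a\in J_m\mathbf A^r$. Put $Y=\chi_m^{-1}(a)$ and $X=\chi^{-1}(\bar a)$. The scheme $Y$ is defined by $r(m+1)$ equations in $J_mG$. By 1.1(a) and 1.2(a), its part lying over the regular class of $X$ is smooth and irreducible of dimension $2N(m+1)$.

Let $g=su$ be the Jordan decomposition of a nonregular element of $X$, and put $H=Z_G(s)$. The operator $\operatorname{Ad}(g)-1$ is invertible on $\operatorname{Lie}G/\operatorname{Lie}H$. Hence the conjugation map $G\times^HH\to G$ is étale at $(1,g)$. The inverse image of $X$ under this map is $G\times^H(X\cap H)$. Since $X$ is reduced, the scheme $X\cap H$ is reduced near $g$.

The semisimple parts of the elements of $X\cap H$ lie in finitely many $H$-classes. So near $g$ the scheme $X\cap H$ coincides with $s\,\mathcal U_H$. By 1.2(a) and 4.2(ii),
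$$\dim J_m(X,g)=m(2N-2N_H)+\dim J_m(\mathcal U_H,u)\le2Nm+b_H(u).$$
By 1.2(b), the same bound holds for the dimension of $\{x\in Y;\ \bar x=g\}$.

The class of $g$ has dimension $2N-2b_H(u)$ by 1.1(d), and $b_H(u)>0$ because $g$ is not regular. So the part of $Y$ over this class has dimension less than $2N(m+1)$. The fibre $X$ contains only finitely many classes. By 1.2(c), $Y$ is a reduced, irreducible complete intersection of dimension $2N(m+1)$.

Thus $\chi_m$ is a surjective morphism of smooth varieties, all of whose fibres have dimension $\dim J_mG-\dim J_m\mathbf A^r$. Such a morphism is faithfully flat. Theorem 4.1 is proved. ∎

## 5. Applications

**Corollary 5.1.** *Let $H$ be a connected reductive group with simply connected derived group, and assume that $p$ is zero or good for $H$. Let $\mathcal N$ be the variety of nilpotent elements of $\mathfrak h=\operatorname{Lie}H$.*

*(a) Each $J_m\mathcal N$ is a reduced, irreducible local complete intersection of dimension $(m+1)\dim\mathcal N$.*

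*(b) Assume that $H=GL_n$ with $p$ arbitrary, or that $H$ is semisimple and $p$ is zero or very good. Let $f_1,\dots,f_l$ be homogeneous, algebraically independent generators of $\mathbf k[\mathfrak h]^H$. Write $f_i(x)=\sum_{j=0}^mf_{ij}(x)t^j$ for $x\in J_m\mathfrak h$. Then the $f_{ij}$ form a regular sequence and generate a prime ideal. The algebra $\mathbf k[J_m\mathfrak h]$ is a free module over $\mathbf k[f_{ij}]$.*

Under the hypotheses on $H$, the varieties $\mathcal N$ and $\mathcal U_H$ are isomorphic [BR, 9.3.4]. So (a) follows from 4.1(b).

In the situation of (b), the generators $f_i$ exist, $l$ is the rank of $H$, and the $f_i$ generate the ideal of $\mathcal N$ [J, 7.12–7.14]. Hence the $l(m+1)$ homogeneous polynomials $f_{ij}$ define $J_m\mathcal N$. By (a), this scheme is integral of codimension $l(m+1)$ in $J_m\mathfrak h$. So the $f_{ij}$ form a regular sequence and generate a prime ideal. A polynomial ring is free over the subalgebra generated by a homogeneous regular sequence. ∎

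For $\mathfrak{gl}_n$ we get $\dim J_m\mathcal N=(m+1)(n^2-n)$ in every characteristic. This is the exact form of the bound in [AGKS].

**5.2.** The algebra $\chi_m^*\mathbf k[J_m\mathbf A^r]$ is the full algebra of invariants of $J_mG$ acting on itself by conjugation. To see this, let $G'$ be the set of regular semisimple elements of $G$. The map
$$G\times G'\to G'\times_{\mathbf A^r}G',\qquad(g,x)\mapsto(gxg^{-1},x),$$
is smooth and surjective. By 1.2(a), each $x\in J_mG'$ is therefore conjugate to $\sigma_m\chi_m(x)$. An invariant function $f$ thus agrees with $f\circ\sigma_m\circ\chi_m$ on the dense open set $J_mG'$, and hence everywhere.

So 4.1(a) says that $\mathbf k[J_mG]$ is faithfully flat over its algebra of invariants, for every $p$.

**Corollary 5.3.** *(a) If the complete local rings of $\mathcal U$ at $u$ and $u'$ are isomorphic over $\mathbf k$, then the classes of $u$ and $u'$ have the same dimension.*

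*(b) Every automorphism of the $\mathbf k$-variety $\mathcal U$ permutes the unipotent classes.*

The scheme $J_m(\mathcal U,u)$ depends only on the complete local ring at $u$. By 3.1(b) this ring determines $b(u)$, and (a) follows from 1.1(d).

By (a), an automorphism of $\mathcal U$ preserves the union of the classes of any given dimension. There are finitely many such classes. Each is connected, and each is closed in the union, since its boundary consists of classes of smaller dimension. They are therefore the connected components of the union, which gives (b). ∎

**5.4.** The hypothesis that $G$ is simply connected is needed in 3.1(b) and 5.3(a). For $H=PGL_2$ and $p=2$, the variety $\mathcal U_H$ is an open subset of the plane of trace zero matrices in $\mathbf P^3$, so it is smooth. Hence $\dim J_m(\mathcal U_H,1)=2m$, whereas $2N_Hm+b_H(1)=2m+1$.
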